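# Local boundary data for nonlinear polyharmonic equations: uniqueness and the exact gauge for third-order nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\Delta^m u+F(x,u,\nabla u,\dots)=0$ with measurements on an arbitrary open part of the boundary. For all $m\ge1$ and $n\ge2$ we prove uniqueness for a class of analytic nonlinearities that reaches the top order $2m$. For the biharmonic operator in dimensions $n\ge3$ we treat arbitrary analytic nonlinearities $F(x,u,\nabla u,\nabla^2u,\nabla^3u)$ vanishing to second order at zero. Two of them give the same measurements if and only if they are related by a change of unknown $u\mapsto\Phi(x,u)$ that is trivial on the accessible boundary.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected open set with $C^\infty$ boundary, and let $\Gamma\subset\partial\Omega$ be any nonempty open set. Fix $m\ge1$ and $0<\alpha<1$. Functions are complex valued, and $j^ru=(\partial^\gamma u)_{|\gamma|\le r}$.

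A *nonlinearity* is a function $F(x,p)$, $p=(p_\gamma)_{|\gamma|\le2m}$, such that $p\mapsto F(\cdot,p)$ is holomorphic near $0$ with values in $C^{0,\alpha}(\overline\Omega)$ and $F=O(|p|^2)$. We write $F[u]=F(x,j^{2m}u)$, and $F^k$ for the Taylor component of degree $k$ in $p$.

For small $f\in\prod_{j<m}C^{2m-j,\alpha}(\partial\Omega)$, the problem
$$\Delta^mu+F[u]=0\ \text{ in }\Omega,\qquad(\partial_\nu^ju|_{\partial\Omega})_{0\le j<m}=f$$
has a unique small solution $u\in C^{2m,\alpha}(\overline\Omega)$, holomorphic in $f$. Indeed, Cauchy's estimates show that $u\mapsto F[u]$ is holomorphic near $0$ from $C^{2m,\alpha}$ to the Banach algebra $C^{0,\alpha}$, with zero derivative at $0$. Schauder theory [GGS, Theorem 2.19] and the implicit function theorem then apply, as in [BKSU, Appendix A]. For small smooth $f$ vanishing outside $\Gamma$, set
$$\Lambda_F^\Gamma f=(\partial_\nu^ju|_\Gamma)_{m\le j<2m}.$$

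### Previous results

Bhattacharyya, Krupchyk, Sahoo and Uhlmann [BKSU, Theorem 1.1] proved uniqueness for $m=2$, $n\ge3$, $\Gamma=\partial\Omega$ and
$$F[u]=\sum_{|\gamma|\le3}A_\gamma(x,u)\,\partial^\gamma u. \tag{1}$$
Their coefficients are Hölder continuous, and those of positive order are assumed known on $\partial\Omega$.

The strongest extension I know is by Agrawal, Bhattacharyya and Kumar [ABK, Theorem 1.3]. It treats the same class (1), with smooth coefficients, for $n\ge2$ and arbitrary $\Gamma$. They state the extension to polyharmonic operators with higher-order perturbations as an open question.

Two related works allow unknown linear terms, which we do not. Nurminen and Sahoo [NS] treat biharmonic nonlinearities depending on $(x,u,\nabla u,\Delta u)$, with data on the whole boundary. Fu, Li, Liu and Zhang [FLLZ] treat nonlinearities depending on $(x,u)$, with observations at one point. See also [KU, KKU] for local data when $m=1$, and [SS] for the linearized polyharmonic problem with full data.

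### New results

**Theorem A.** *Let $n\ge2$ and $m\ge1$. Let $F_1,F_2$ be nonlinearities of the form*
$$F[u]=\sum_{2m-1\le|\gamma|\le2m}A_\gamma(x,u)\,\partial^\gamma u+G(x,j^{2m-2}u),\qquad A_{(0,\dots,0,2m)}=0. \tag{2}$$
*If $\Lambda^\Gamma_{F_1}=\Lambda^\Gamma_{F_2}$, then $F_1=F_2$ near $p=0$.*

The last condition in (2) is a normalization, achieved by dividing the equation by $1+A_{(0,\dots,0,2m)}(x,u)$.

Theorem A contains the uniqueness theorems of [BKSU] and [ABK], and answers the question in [ABK]. It is new even for $m=2$, where it allows anisotropic fourth-order terms and arbitrary dependence on $(u,\nabla u,\nabla^2u)$. It needs only Hölder regularity in $x$ and no boundary values of the coefficients.

For general third-order nonlinearities uniqueness fails, and we determine exactly how. A *gauge* is a formal series
$$\Phi(x,z)=z+\sum_{k\ge2}\phi_k(x)z^k,\qquad\phi_k\in C^\infty(\overline\Omega),\qquad j^3\phi_k=0\text{ on }\Gamma .$$

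**Theorem B.** *Let $n\ge3$ and $m=2$. Let $F_i=F_i(x,j^3u)$, $i=1,2$, be any nonlinearities whose Taylor coefficients lie in $C^\infty(\overline\Omega)$. Then $\Lambda^\Gamma_{F_1}=\Lambda^\Gamma_{F_2}$ if and only if there is a gauge $\Phi$ such that*
$$\Delta^2\big(\Phi(x,u)\big)+F_2[\Phi(x,u)]=\Phi_z(x,u)\,\big(\Delta^2u+F_1[u]\big) \tag{3}$$
*as power series in $j^4u$. The gauge is unique, and it converges in a neighbourhood of $(\Omega\cup\Gamma)\times\{0\}$ in $\overline\Omega\times\mathbb C$.*

Every polynomial gauge and every $F_2$ define a nonlinearity $F_1$ through (3). For example, $F_2=0$ and $\Phi=z+\phi z^2$ give an $F_1$ that differs from the class (2) only by a multiple of $\nabla u\cdot\nabla\Delta u$. So Theorem A becomes false if the coefficients of order $2m-1$ may also depend on $\nabla u$.

In both theorems the linearization at $u=0$ is $\Delta^m$. We make no claim about recovering linear third-order perturbations.

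### Method

We use higher-order linearization [KLU, FO, LLLS]. Sections 2 and 3 describe all multilinear differential expressions that are invisible to local data. The use of an inversion, corrected exponentials and continuation follows [DKSU]. Our test functions come from point-supported functionals annihilating a polynomial ideal, as in the Ehrenpreis–Palamodov fundamental principle.

For Theorem B, comparing the first differing Taylor coefficients is not enough (see the final remark). We construct a formal equivalence between the two equations, possibly of infinite differential order. We then prove that it contains no derivatives.

## 2. Multilinear forms

Fix $k\ge2$. "Polyharmonic" means annihilated by $\Delta^m$. Put $q(\xi)=\xi\cdot\xi$ on $\mathbb C^n$ and $\mathcal C=\{q=0\}$. The polynomial $q$ is irreducible for $n\ge3$, while $\mathcal C$ is a pair of lines for $n=2$. Define the graded ring
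$$\mathcal S=\mathbb C[\eta_1,\dots,\eta_k]\big/\big(q(\eta_1)^m,\dots,q(\eta_k)^m\big),\qquad\eta_j\in\mathbb C^n .$$

A *form* on an open set $V$ is an element $B\in\mathcal D'(V)\otimes\mathcal S$. It acts on $k$-tuples of polyharmonic functions by
$$(b\otimes\eta_1^{\gamma_1}\cdots\eta_k^{\gamma_k})(v_1,\dots,v_k)=b\,\partial^{\gamma_1}v_1\cdots\partial^{\gamma_k}v_k .$$

Call $\gamma$ *reduced* if $\gamma_n<2m$. The monomials with all $\gamma_j$ reduced form a basis of $\mathcal S$. Inverting a matrix of derivatives gives the following fact.

**(C)** Suppose a family of polyharmonic functions realizes arbitrary values of any finite set of reduced derivatives at $x$. Then near $x$ the coefficients of $B$ are linear combinations, with smooth coefficients, of finitely many $B(v_1,\dots,v_k)$ with $v_j$ in the family.

Polyharmonic polynomials are such a family, as one sees by solving the Cauchy problem with polynomial data on a hyperplane $x_n=\text{const}$. Thus a form is determined by its action.

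We write $\Delta^mB=q(\partial_x+\eta_1+\dots+\eta_k)^mB$. This form acts as $\Delta^m(B(v_1,\dots,v_k))$. Set
$$Q_z=q(z-\eta_1-\dots-\eta_k)^m\in\mathcal S .$$
A graded subspace $\mathcal N\subset\mathcal S$ is *separated* if $\mathcal N\cap Q_{e_1}\mathcal S=0$.

We use Macaulay's unmixedness theorem [E, Corollary 18.14]. If a polynomial ideal has $r$ generators and its zero set has codimension $r$, then its associated primes are the ideals of the irreducible components. In particular, a polynomial that vanishes identically on no component is not a zero divisor modulo the ideal.

**Lemma 1.** *Let $n\ge3$, and fix a graded complement $\mathcal N_0$ of $Q_0\mathcal S$ in $\mathcal S$. Then $\mathcal N_0$ is separated. Every form has a unique decomposition*
$$B=\Delta^mR+N$$
*with $N$ taking values in $\mathcal N_0$. The coefficients of $R$ and $N$ are obtained from those of $B$ by constant-coefficient differential operators.*

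*Proof.* The variety $\mathcal C^k$ is irreducible, and $Q_0$ does not vanish identically on it because $k\ge2$. Hence $Q_0$ is not a zero divisor in $\mathcal S$.

For $0\ne r\in\mathcal S$, the top-degree part of $Q_{e_1}r$ is therefore $Q_0r_{\rm top}\notin\mathcal N_0$. So $\mathcal N_0$ is separated. Likewise, the top-degree part of $\Delta^mR$ is $Q_0R_{\rm top}$. This gives uniqueness, and gives existence by downward induction on the degree. ∎

Let $\mathcal N_1\subset\mathcal S$ be spanned by the classes of two kinds of polynomials:

- the sums $a(\eta_1)+\dots+a(\eta_k)$ with $\deg a\le2m$;
- the polynomials of degree at most $2m-2$ in each $\eta_j$.

**Lemma 2.** *For every $n\ge2$, the space $\mathcal N_1$ is separated.*

*Proof.* Grade $\mathcal M=\mathbb C[\eta_1,\dots,\eta_k]/(q(\eta_2)^m,\dots,q(\eta_k)^m)$ by the degree in $\eta_1$. Write
$$q=q(\eta_1),\quad\xi=\eta_2+\dots+\eta_k-e_1,\quad\ell_0=2\eta_1\cdot\xi,\quad\ell=\ell_0+\xi\cdot\xi,$$
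so that $Q_{e_1}=(q+\ell)^m$.

The element $q$ is not a zero divisor in $\mathcal M$. Also $\ell_0$ is not a zero divisor in $\mathcal M/q\mathcal M$, because each component of $\mathcal C^k$ contains a point with $\eta_2=\dots=\eta_k=0$ and $\eta_1\cdot e_1\ne0$.

Lift a homogeneous basis of $\mathcal M/(q,\ell_0)$ to homogeneous elements $h_i$. By induction on the degree, the products $q^r\ell_0^sh_i$ form a basis of $\mathcal M$. They are the leading parts of the products $q^r\ell^sh_i$. Hence the $q^r\ell^sh_i$ with $2r+s+\deg h_i\le d$ form a basis of the elements of degree at most $d$.

Suppose that $p=\sum_ja(\eta_j)+g$ lies in the ideal $(q^m,(q+\ell)^m)$ of $\mathcal M$, where $g$ has degree at most $2m-2$ in each $\eta_j$. Without changing the class of $p$ in $\mathcal S$, we may assume that $a$ contains only reduced monomials of degrees $2m-1$ and $2m$. We show that $p=0$.

*Step 1: $a=0$.* Otherwise the leading homogeneous part $a_*(\eta_1)$ of $a$ is the leading part of $p$. Since $p\in(q^m,\ell)$, the basis above shows that
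$$a_*=c\,q^m+\ell_0h,$$
with $c$ independent of $\eta_1$. For $0\ne\theta\in\mathcal C$, substitute
$$\eta_2=\frac{e_1\cdot\eta_1}{\theta\cdot\eta_1}\,\theta,\qquad\eta_j=0\quad(j\ge3).$$
This makes $\ell_0$ vanish. So the rational function $a_*/q^m$ is a polynomial in $(e_1\cdot\eta_1)/(\theta\cdot\eta_1)$. Taking $\theta=e_1\pm ie_2$ shows that it has no poles, and hence is constant. This is impossible, since $a_*\ne0$ contains only reduced monomials.

*Step 2: $p=0$.* Now $p=\sum_ip_i(q,\ell)h_i$. Each $p_i$ belongs to the ideal $(q^m,(q+\ell)^m)$ of the polynomial ring in two variables, and contains only monomials $q^r\ell^s$ with $2r+s\le2m-2$.

Consider its homogeneous component of ordinary degree $d$. Only $m\le d\le2m-2$ can occur. Setting $\ell=1$ and $q=t$ gives
$$\pi(t)=t^mA(t)+(t+1)^mB(t),\qquad\deg A,\deg B\le d-m,\qquad\deg\pi<s:=2m-1-d .$$
The polynomial $(t^mA)^{(s)}=-((t+1)^mB)^{(s)}$ is divisible by $t^{m-s}(t+1)^{m-s}$. Its degree is at most $d-s=2(m-s)-1$, so it vanishes. Since $s<m$, it follows that $A=B=0$. ∎

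A *$\kappa$-wave* is a polyharmonic function $P(y)e^{\omega\cdot y}$, where $P$ is a polynomial and $\operatorname{Re}\omega\in[\kappa,\infty)e_1$.

**Lemma 3.** *Let $p_1,\dots,p_M$ be linearly independent elements of a separated subspace. There is $\kappa>0$ with the following property. For each $i$ and each multi-index $\gamma$, there are finitely many tuples $(E_0,\dots,E_k)$ of $\kappa$-waves such that, summing over these tuples,*
$$\sum E_0\cdot p_j(E_1,\dots,E_k)=\delta_{ij}\,y^\gamma e^{y_1},\qquad j=1,\dots,M .$$

*Proof.* Let $I\subset\mathbb C[\eta_0,\dots,\eta_k]$ be generated by all $q(\eta_j)^m$ and the components of $\eta_0+\dots+\eta_k-e_1$. Its quotient ring is $\mathcal S/Q_{e_1}\mathcal S$, so the $p_j$ are independent modulo $I$. Let $Z$ be the zero set of $I$.

We claim that every component of $Z$ has dimension $k(n-1)-1$ and contains a point $\omega$ with all $\operatorname{Re}\omega_j\in(0,\infty)e_1$.

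For $n=2$, a component is given by $\eta_j=t_j(e_1\pm ie_2)/2$, with a fixed sign for each $j$. Both signs occur, and the $t_j$ of each sign sum to $1$. The dimension is $k-1$, and we can take all $t_j>0$.

For $n\ge3$, the open subsets $Z_{ij}=\{\eta_i\cdot\eta_j\ne0\}$, $i<j$, cover $Z$ because $q(e_1)=1$. Put $\xi=e_1-\eta_2-\dots-\eta_k$. The formulas
$$\eta_1=\frac{q(\xi)}{2\xi\cdot\theta}\,\theta,\qquad\eta_0=\xi-\eta_1$$
identify $Z_{01}$ with the open subset $\{q(\xi)\,\xi\cdot\theta\ne0\}$ of $\mathbb P\mathcal C\times\mathcal C^{k-1}$. By symmetry, each $Z_{ij}$ is irreducible of the stated dimension. They all contain the point
$$\omega_j=\frac{e_1+i\vartheta_j}{k+1},$$
where the $\vartheta_j$ are the vertices of a regular $(k+1)$-gon on the unit circle in $\operatorname{span}(e_2,e_3)$. So $Z$ is irreducible, and the claim follows.

Thus $Z$ has codimension $n+k+1$, and Macaulay's theorem applies to $I$. Choose one point $\omega$ as above on each component, with maximal ideal $\mathfrak m_\omega$. Let $\kappa$ be the least of the numbers $\operatorname{Re}\omega_j\cdot e_1$.

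Suppose $p\in I+\mathfrak m_\omega^s$ for all $s$ and all chosen $\omega$. By Krull's intersection theorem, the annihilator of $p$ modulo $I$ lies in none of the $\mathfrak m_\omega$. It therefore lies in no associated prime, and $p\in I$.

Consequently there are functionals $\lambda_i$ with $\lambda_i(p_j)=\delta_{ij}$, each a finite sum of functionals annihilating some $I+\mathfrak m_\omega^s$. They act on entire functions through Taylor expansion.

Apply Gram–Schmidt, for the complex bilinear product, to $z,e_2,\dots,e_n$. This gives a holomorphic matrix $g(z)$ near $z=e_1$ with $g(e_1)=1$, $g(z)e_1=z$ and $g^Tg=q(z)1$. The function
$$V_{i,z}(y^0,\dots,y^k)=\lambda_i\Big(\exp\sum_ry^r\cdot g(z)\eta_r\Big)$$
is polyharmonic in each $y^r$. Applying $p_j(\partial_{y^1},\dots,\partial_{y^k})$ and setting all $y^r=y$ gives
$$\lambda_i\big(p_j(g(z)\eta_1,\dots,g(z)\eta_k)\big)\,e^{y\cdot z}.$$
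The matrix in front of the exponential is the identity at $z=e_1$. Multiply the vector $(V_{i,z})_i$ by the inverse matrix and apply $\partial_z^\gamma$ at $z=e_1$. The resulting functions produce $\delta_{ij}y^\gamma e^{y_1}$.

Each of them is a sum of separately polyharmonic functions $P(y^0,\dots,y^k)\exp\sum_r\omega_r\cdot y^r$ with $P$ a polynomial. Such a function is a finite sum of tensor products of $\kappa$-waves. This holds because the joint kernel of operators acting on different tensor factors is the tensor product of their kernels. ∎

Write $E^\tau(y)=E(\tau y)$.

**Lemma 4.** *Let $N$ be a compactly supported form with values in a separated subspace. Suppose there is $c>0$ such that, for every $\kappa>0$ and all $\kappa$-waves $E_j$,*
$$\langle N(E_1^\tau,\dots,E_k^\tau),E_0^\tau\rangle=O(e^{-c\kappa\tau}),\qquad\tau\to+\infty. \tag{4}$$
*Then $N=0$ near the origin.*

*Proof.* Write $N=\sum N_i\otimes p_i$ with independent homogeneous $p_i$. Lemma 3 and homogeneity give $\langle N_i,y^\gamma e^{\tau y_1}\rangle=O(e^{-c\kappa\tau})$, with $\kappa$ independent of $\gamma$.

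For a polynomial $P(y_2,\dots,y_n)$, consider the compactly supported distribution $\chi\mapsto\langle N_i,\chi(y_1)P\rangle$ on $\mathbb R$. Its Laplace transform $L(\tau)$ has exponential type. The function $e^{c\kappa\tau}L(\tau)$ is polynomially bounded on the imaginary axis and on the positive real axis. By Phragmén–Lindelöf, it is polynomially bounded for $\operatorname{Re}\tau\ge0$.

The Paley–Wiener–Schwartz theorem puts the support of this distribution in $(-\infty,-c\kappa]$. Since polynomials are dense in $C^\infty$, we get $N_i=0$ for $y_1>-c\kappa$. ∎

## 3. Forms invisible to local data

Choose a small smooth function $\varphi\ge0$ on $\partial\Omega$ that is positive exactly on $\Gamma$. Then
$$D=\Omega\cup\{x+t\nu(x):x\in\Gamma,\ 0\le t<\varphi(x)\}$$
is a smooth connected domain, with $\Gamma\subset D$ and $\partial\Omega\setminus\Gamma\subset\partial D$. Fix a ball $O\Subset D\setminus\overline\Omega$.

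Let $\mathcal G$ be the inverse of $\Delta^m$ on $D$ with zero Dirichlet data. For open $U\subset D$ put $\mathcal H(U)=\mathcal G\,C_c^\infty(U)$, and let $\mathcal H=\mathcal H(O)$. Elements of $\mathcal H$ are polyharmonic in $\Omega$, and their derivatives of order less than $m$ vanish on $\partial\Omega\setminus\Gamma$.

A compactly supported distribution annihilates functions that vanish to infinite order on its support [H, Theorem 2.3.3]. The pairings below therefore do not depend on how functions on $\overline D$ are smoothly extended, or on the polynomial representatives of forms.

**Theorem 5.** *Let $B$ be a form on $\mathbb R^n$ supported in $\overline\Omega$. Suppose that*
$$\langle B(v_1,\dots,v_k),v_0\rangle=0\qquad\text{for all }v_0,\dots,v_k\in\mathcal H. \tag{5}$$

*(a) If $B$ takes values in $\mathcal N_1$, then $B=0$ in $D$.*

*(b) If $n\ge3$, then $B=\Delta^mR$ in $D$, with $R$ as in Lemma 1.*

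*Proof.* In case (a) put $N=B$. In case (b) let $N$ be the remainder in Lemma 1. It also satisfies (5), since $\langle R(v_1,\dots,v_k),\Delta^mv_0\rangle=0$.

Let $K=\operatorname{supp}N\subset\overline\Omega$, and let $U$ be the component of $D\setminus K$ containing $O$. We must prove that $U=D$.

*Continuation.* Insert $\mathcal G\psi$ in one slot of $\langle N(v_1,\dots,v_k),v_0\rangle$ and keep the other slots fixed. This defines a distribution in $\psi$ on $U$. It is polyharmonic, because $\mathcal G\Delta^m\chi=\chi$ vanishes near $K$ for $\chi\in C_c^\infty(U)$. It vanishes on $O$, hence on $U$ by analyticity. Treating the slots in turn, we obtain (5) for $N$ and all $v_j\in\mathcal H(U)$.

*Inversion.* Suppose $U\ne D$. There is a point $p\in U$ closer to $K$ than to $\partial D$. The open ball $\mathbb B$ with centre $p$ and radius $\operatorname{dist}(p,K)$ lies in $U$ and has closure in $D$. Its boundary contains a point $x_0\in K$.

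Let $\iota$ be the inversion in $\partial\mathbb B$, followed by a similarity taking $\mathbb B$ to the ball $\{|y+e_1|<1\}$ and $x_0$ to $0$. For some $c>0$,
$$\iota(\overline D\setminus\mathbb B)\subset\{y_1\le0\},\qquad\iota(\partial D)\subset\{y_1<-2c\}.$$
The Kelvin transform $\mathcal KV=|x-p|^{2m-n}\,V\circ\iota$ satisfies the classical identity
$$\Delta^m\mathcal KV=\text{const}\cdot|x-p|^{-2m-n}(\Delta^mV)\circ\iota, \tag{6}$$
with a nonzero constant.

For a $\kappa$-wave $E$, let $h^\tau$ be the polyharmonic function in $D$ with the same Dirichlet data as $\mathcal KE^\tau$. Choose $\chi\in C_c^\infty(\mathbb B)$ equal to $1$ near $p$. Then
$$(1-\chi)\mathcal KE^\tau-h^\tau\in\mathcal H(U).$$
In every norm $C^s(\overline D\setminus\mathbb B)$, the function $\mathcal KE^\tau$ grows at most polynomially in $\tau$. Elliptic estimates give $h^\tau=O(e^{-2c\kappa\tau})$ in the same norms.

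The set $\overline D\setminus\mathbb B$ has smooth boundary and contains $K$, so one of these norms controls the pairing with $N$. Inserting the functions above in (5), we find that the form $N^*$ defined by
$$\langle N^*(V_1,\dots,V_k),V_0\rangle=\langle N(\mathcal KV_1,\dots,\mathcal KV_k),\mathcal KV_0\rangle$$
satisfies (4). Its support is the compact set $\iota(K)$, which contains $0$.

*Case (a).* A form has values in $\mathcal N_1$ exactly when it is the sum of $\sum_j(Lv_j)\prod_{i\ne j}v_i$, with $L$ of order at most $2m$, and a form of order at most $2m-2$ in each argument. This shape is preserved by changes of variables and by multiplying all arguments by the same smooth function. So $N^*$ has values in $\mathcal N_1$. Lemmas 2 and 4 give $N^*=0$ near $0$, a contradiction.

*Case (b).* Decompose $N^*=\Delta^mR'+N'$ by Lemma 1. Since $E_0^\tau$ is polyharmonic, $N'$ satisfies (4). By Lemma 4, $N^*=\Delta^mR'$ near $0$. Transforming back with (6) gives $N=\Delta^mR''$ near $x_0$ for some form $R''$. Uniqueness in Lemma 1 gives $N=0$ near $x_0$, again a contradiction. ∎

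## 4. Proof of Theorem A

For $v\in\mathcal H$, let
$$u_i^\varepsilon=\varepsilon v+\sum_{j\ge2}\varepsilon^ju_{i,j}$$
solve the equation with nonlinearity $F_i$ and the Dirichlet data of $\varepsilon v$ on $\partial\Omega$.

Suppose that $F_1^j=F_2^j$ for $j<k$, where $k\ge2$. Comparing powers of $\varepsilon$ gives $u_{1,j}=u_{2,j}$ for $j<k$. The function $W=u_{2,k}-u_{1,k}$ then satisfies
$$\Delta^mW=(F_1^k-F_2^k)[v].$$
It has zero Dirichlet data on $\partial\Omega$ and zero Cauchy data on $\Gamma$. Green's formula gives
$$\int_\Omega(F_1^k-F_2^k)[v]\,v_0\,dx=0,\qquad v,v_0\in\mathcal H .$$

By (2), the polarization of $1_\Omega(F_1^k-F_2^k)$ is a form with values in $\mathcal N_1$. It satisfies (5), so it vanishes in $\Omega$ by Theorem 5(a). Only reduced derivatives occur in (2), so $F_1^k=F_2^k$. Induction and holomorphy finish the proof. ∎

## 5. Equal data give a formal equivalence

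From now on $m=2$, $n\ge3$, and $F_1,F_2$ are as in Theorem B. The coefficients $u_{i,j}$ are then smooth on $\overline\Omega$. We treat $u_i^\varepsilon$ as a formal power series in $\varepsilon$.

**Lemma 6.** *(a) At $x\in\Omega\cup\Gamma$, any finite set of reduced derivatives of $v\in\mathcal H$ can be prescribed.*

*(b) At $x\in\partial\Omega\setminus\overline\Gamma$, any finite tangential jet of $(\partial_\nu^2v,\partial_\nu^3v)$, $v\in\mathcal H$, can be prescribed.*

*Proof.* The prescribed values are attained by some $w\in C^\infty(\overline D)$ with zero Dirichlet data such that $\Delta^2w$ vanishes to infinite order at $x$. In (a), cut off a biharmonic polynomial. In (b), $D$ and $\Omega$ coincide near $x$; solve the Cauchy problem as a formal series in the normal variable, apply Borel's lemma, and cut off.

It suffices to show that a linear functional $\lambda$ of finite jets at $x$ that annihilates $\mathcal H$ also annihilates $w$. Define a distribution on $\mathbb R^n$ by $h(\psi)=\lambda(\mathcal G(\psi|_D))$. Local elliptic regularity up to the boundary gives
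$$|h(\psi)|\le C_\delta\|\psi\|_{L^2(D)}$$
when $\psi$ vanishes within distance $\delta$ of $x$. So away from $x$, the distribution $h$ is a locally square integrable function vanishing outside $D$.

As in the proof of Theorem 5, $h$ is biharmonic in the connected set $D\setminus\{x\}$ and zero on $O$. Thus $\operatorname{supp}h\subset\{x\}$, and $\lambda(w)=h(\Delta^2w)=0$. ∎

Let $\mathcal A$ be the algebra of formal series $\sum_{j\ge0}c^j$. Here $c^j$ is a homogeneous polynomial of *degree* $j$ in finitely many variables $u_\gamma$, with coefficients in $C^\infty(\overline\Omega)$. The *order* of an element is the largest $|\gamma|$ that occurs in it. The total derivatives $\partial_i$ act on $\mathcal A$, with $\partial_iu_\gamma=u_{\gamma+e_i}$.

Put $\mathcal E_i=\Delta^2u+F_i[u]\in\mathcal A$. Let $\mathcal I$ be the ideal of sums $\sum_\gamma s_\gamma\,\partial^\gamma\mathcal E_1$ having finitely many terms in each degree. Let $\mathcal B\subset\mathcal A$ consist of the series in the reduced variables, that is, those with $\gamma_n\le3$. Then
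$$\mathcal A=\mathcal B\oplus\mathcal I. \tag{7}$$

To see this, note that the reduced variables and the $\partial^\gamma\Delta^2u$ form a basis of the span of the $u_\gamma$. Fix the former and replace the latter by $\partial^\gamma\mathcal E_1$. This substitution is the identity modulo higher degree, so it is an automorphism of $\mathcal A$, and (7) follows. It also follows that, modulo higher degree, the projection onto $\mathcal B$ is reduction by the equation $\Delta^2u=0$.

**Proposition 7.** *If $\Lambda_{F_1}^\Gamma=\Lambda_{F_2}^\Gamma$, there is $\mathcal T=u+\sum_{k\ge2}R_k\in\mathcal B$, with $R_k$ of degree $k$, such that $\mathcal E_2[\mathcal T]\in\mathcal I$. The coefficients of each $R_k$ have zero $3$-jet on $\Gamma$.*

*Proof.* Suppose $\mathcal T_{k-1}=u+R_2+\dots+R_{k-1}$ has been constructed, with the stated vanishing on $\Gamma$, so that:

1. the projection of $\mathcal E_2[\mathcal T_{k-1}]$ onto $\mathcal B$ has no terms of degree less than $k$;
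2. $u_2^\varepsilon-\mathcal T_{k-1}[u_1^\varepsilon]=O(\varepsilon^k)$ for every $v\in\mathcal H$.

This holds for $k=2$. Let $-B$ be the term of degree $k$ in condition 1, and let $W$ be the coefficient of $\varepsilon^k$ in condition 2. Since $\mathcal E_2[u_2^\varepsilon]=0$,
$$\Delta^2W=B[v]\quad\text{in }\Omega .$$
Equality of the data and the vanishing of the earlier coefficients give $j^3W=0$ on $\overline\Gamma$.

*The inaccessible boundary.* Let $x\in\Sigma:=\partial\Omega\setminus\overline\Gamma$. Both $u_i^\varepsilon$ have zero Dirichlet data near $x$. Use $\mathcal E_1[u_1^\varepsilon]=0$ to eliminate normal derivatives of order at least four. For $i=0,1$ we get
$$\partial_\nu^i\big(u_2^\varepsilon-\mathcal T_{k-1}[u_1^\varepsilon]\big)(x)=C_i\big(x,\mathsf c(u_1^\varepsilon)\big)+O(\varepsilon^{k+1}).$$
Here $\mathsf c(u)$ is a tangential jet, of fixed order, of $(\partial_\nu^2u,\partial_\nu^3u)$ at $x$. The polynomial $C_i(x,\cdot)$ has degree at most $k$ and is independent of $v$. Its coefficients, computed in finitely many boundary charts, are bounded on $\Sigma$.

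The left side is $O(\varepsilon^k)$. Also $\mathsf c(u_1^\varepsilon)=\varepsilon\,\mathsf c(v)+O(\varepsilon^2)$, and $\mathsf c(v)$ is arbitrary by Lemma 6(b). So $C_i(x,\cdot)$ cannot have a lowest nonzero component of degree less than $k$. It is therefore homogeneous of degree $k$, and $\partial_\nu^iW=C_i(x,\mathsf c(v))$ on $\Sigma$.

*Construction of $R_k$.* For $v_0\in\mathcal H$, Green's formula now reads
$$\int_\Omega B[v]\,v_0\,dx-\int_\Sigma\big(C_1(x,\mathsf c(v))\,\Delta v_0-C_0(x,\mathsf c(v))\,\partial_\nu\Delta v_0\big)\,dS=0 .$$
After polarization this is (5), for a form supported in $\overline\Omega$. The boundary integral contributes only distributions supported on $\partial D$, so in $D$ this form is the polarization of $1_\Omega B$.

By Theorem 5(b), it equals $\Delta^2R$ in $D$. By Lemma 1, $R$ is supported in $\overline\Omega$, is symmetric in $D$, and has coefficients whose restrictions to $\Omega$ lie in $C^\infty(\overline\Omega)$.

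Since $j^3W=0$ on $\Gamma$, we have $1_\Omega W\in C^3(D)$, and $1_\Omega W-R(v,\dots,v)$ is biharmonic in $D$. It vanishes on $O$, so
$$R(v,\dots,v)=1_\Omega W\quad\text{in }D .$$
By polarization, (C) and Lemma 6(a), the coefficients of $R$ are $C^3$ near $\Gamma$. They vanish outside $\overline\Omega$, so their $3$-jets vanish on $\Gamma$.

Define $R_k=R|_\Omega(u,\dots,u)$, written in reduced variables. Then $\mathcal T_{k-1}+R_k$ satisfies conditions 1 and 2 with $k+1$ in place of $k$. ∎

## 6. Formal equivalences contain no derivatives

This section is algebraic. Here $F_1,F_2\in\mathcal A$ may be any series of order at most three with no terms of degree less than two.

Identify $\mathcal B$ with $\mathcal A/\mathcal I$, so that the $\partial_i$ act on it. Modulo higher degree, they agree with the degree-preserving derivations $\partial_i^0$ associated with $\Delta^2u=0$. For $\zeta\in\mathcal C$ write
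$$c'=2\,\zeta\cdot\partial^0c .$$

**Lemma 8.** *Let $0\ne\zeta\in\mathcal C$. If $c\in\mathcal B$ is nonzero, homogeneous of positive degree and of order $r$, then $c'$ has order exactly $r+1$. Moreover, $c'$ is affine in the variables of order $r+1$.*

*Proof.* The terms of $c'$ containing variables of order $r+1$ are linear in those variables. Under $u_\gamma\leftrightarrow\xi^\gamma$, they correspond to
$$2(\zeta\cdot\xi)\sum_{|\gamma|=r}\frac{\partial c}{\partial u_\gamma}\,\xi^\gamma\pmod{q(\xi)^2}.$$
The sum is nonzero modulo $q^2$, because its monomials are reduced. The factor $\zeta\cdot\xi$ is coprime to the irreducible polynomial $q$. ∎

**Proposition 9.** *Let $k\ge1$, and suppose $\mathcal T=u+R_{k+1}+R_{k+2}+\dots\in\mathcal B$ satisfies $\mathcal E_2[\mathcal T]\in\mathcal I$. Then $R_{k+1}=\phi(x)u^{k+1}$ for some function $\phi$.*

*Proof.*

**Step 1: linearization.** By (7), $F_1$ and $F_2$ agree in degrees at most $k$.

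Consider operators $\sum c_\gamma\partial^\gamma$ with $c_\gamma\in\mathcal B$ and finitely many terms in each degree. Linearize the identity $\mathcal E_2[\mathcal T]=\sum s_\gamma\partial^\gamma\mathcal E_1$ with respect to $u$, and reduce the coefficients modulo $\mathcal I$. This gives $P_2(1+T)=(1+S)P_1$, where
$$1+T=\sum_\gamma\frac{\partial\mathcal T}{\partial u_\gamma}\partial^\gamma,\qquad1+S=\sum_\gamma s_\gamma\partial^\gamma,$$
$$P_1=\Delta^2+\sum_{|\gamma|\le3}\frac{\partial F_1}{\partial u_\gamma}[u]\,\partial^\gamma,\qquad P_2=\Delta^2+\sum_{|\gamma|\le3}\frac{\partial F_2}{\partial u_\gamma}[\mathcal T]\,\partial^\gamma .$$
Equivalently,
$$P_2T-SP_1=P_1-P_2. \tag{8}$$
Both $T$ and $P_1-P_2$ contain only terms of degree at least $k$.

Let $A_i(\zeta)$ be the symbol of the third-order part of $P_i$, restricted to $\zeta\in\mathcal C$. Its components of degree at most $k$ have order at most three. Let $d$ be the component of degree $k$ of $A_1-A_2$.

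Work over an open set $V\subset\Omega$. Fix an integer $1\le l\le k$ such that $A_1,A_2$ have no terms of degree less than $l$ on $V\times\mathcal C$. The choice $l=1$ is always allowed. Let $a_i$ be the component of degree $l$ of $A_i$, and put
$$\sigma=a_1+a_2,\qquad\delta=a_1-a_2 .$$
Thus $\delta=0$ if $l<k$, and $\delta=d$ if $l=k$.

**Step 2: a symbol calculus.** Every operator is uniquely a sum of terms $c\,\partial^\gamma\Delta^r$, with $\gamma_n\le1$ and $c$ homogeneous of some degree $j$. Give this term the *weight* $|\gamma|+r-j/l$ and the *symbol* $c\,\zeta^\gamma X^r$. Here $\zeta\in\mathcal C$, and $X$ is a variable with the commutation rule
$$Xc=cX+c'.$$
The monomials $\zeta^\gamma$ with $\gamma_n\le1$ are linearly independent on $\mathcal C$, so the symbol determines the terms of a given weight.

If two operators have weights at most $w_1$ and $w_2$, then their product has weight at most $w_1+w_2$. Its symbol of that weight is the product of their symbols of weights $w_1$ and $w_2$. This follows from the three rules
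$$\partial_i\circ c=c\,\partial_i+(\partial_ic),\qquad\Delta\circ c=c\,\Delta+2\sum_i(\partial_ic)\partial_i+(\Delta c),\qquad\partial_n^2=-\sum_{i<n}\partial_i^2+\Delta .$$
In each rule the last term has lower weight. Replacing $\partial_ic$ by $\partial_i^0c$ also changes only terms of lower weight.

By the choice of $l$, the operator $P_i$ has weight $2$ and symbol $X^2+a_i$. Put $w=1-k/l$. Then $P_1-P_2$ has weight at most $w+2$, and its symbol of that weight is $d$. Since $\mathcal T$ is reduced, only $r\le1$ occurs in $T$.

We claim that $T$ and $S$ have weight at most $w$. Otherwise, take the least degree $j$ in which a larger weight occurs, and the largest weight $w_1>w$ in that degree. Let $\rho+\beta X$ and $s$ be the symbols of the corresponding parts of $T$ and $S$. The part of (8) of degree $j$ and weight $w_1+2$ is
$$X^2(\rho+\beta X)=sX^2 .$$
It gives $\rho''=0$ and $2\rho'+\beta''=0$. Since $T$ has no term of degree zero, Lemma 8 gives $\rho=\beta=0$. Then $s=0$, a contradiction.

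**Step 3: the recursion.** Now let $\rho+\beta X$ and $s$ be the full symbols of weight $w$ of $T$ and $S$. Then
$$\rho=\sum_{j\ge0}\rho_j,\qquad\beta=\sum_{j\ge0}\beta_j,$$
where $\rho_j,\beta_j$ have degree $k+jl$. The coefficient $\beta_0$ is independent of $\zeta$, and $\rho_0$ is linear in $\zeta$. By the weight bound, the part of $T$ of degree $k$ is
$$\sum_\gamma\frac{\partial R_{k+1}}{\partial u_\gamma}\partial^\gamma=\beta_0\Delta+\rho_0(\partial)+\frac{\partial R_{k+1}}{\partial u}. \tag{9}$$
In particular, $\beta_0$ and $\rho_0$ do not depend on the choice of $l$.

Equation (8) gives $(X^2+a_2)(\rho+\beta X)-s(X^2+a_1)=d$. Comparing the powers $X^r$ with $r\ge2$, degree by degree, gives $s=\beta X+\rho+2\beta'$. The coefficients of $X$ and of $1$ then give
$$2\rho'+\beta''=\delta\beta,\qquad\rho''-\delta\rho-2a_1\beta'-a_1'\beta=d .$$
With $\mu=2\rho+\beta'$, these become
$$\mu'=\delta\beta,\qquad\beta'''+2\sigma\beta'+\sigma'\beta+\delta\mu=-2d .$$
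This is a variant of the Lenard recursion of KdV theory.

Write $\mu_j=2\rho_j+\beta_j'$. In degree $k$ we get $\mu_0'=0$, so $\mu_0=0$ by Lemma 8. The degrees $k$, $k+l$ and $k+2l$ now yield
$$\beta_0'''=-2d,\qquad2\rho_0=-\beta_0', \tag{10}$$
$$\beta_1'''+2\sigma\beta_0'+\sigma'\beta_0=0,\qquad\mu_1'=\delta\beta_0, \tag{11}$$
$$\beta_2'''+2\sigma\beta_1'+\sigma'\beta_1+\delta\mu_1=0. \tag{12}$$

First take $V=\Omega$ and $l=1$. Since $d$ has order at most three, (10) and Lemma 8 show that
$$\beta_0=b(x)u^k .$$
If $b\equiv0$, then (9) and (10) prove the proposition.

Suppose instead that $b$ vanishes nowhere on some ball $V$. Then $d\ne0$ on $V$. Choose $l$ to be the least degree in which $A_1$ or $A_2$ is not identically zero on $V\times\mathcal C$. Then $1\le l\le k$. We derive a contradiction.

**Step 4: $\sigma=0$.** Fix $0\ne\zeta\in\mathcal C$. By (11), $\beta_1'''$ has order at most four, so $\beta_1$ has order at most one. Put
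$$J=\beta_0'\beta_1'-\beta_0\beta_1''-\sigma\beta_0^2 .$$
Equation (11) gives
$$J'=\beta_0''\beta_1'. \tag{13}$$
The right side has order at most two. By Lemma 8, $J$ has order at most one, so $J'$ is affine in the second-order variables.

Now $\beta_0''=kbu^{k-1}u''+(\text{terms of order}\le1)$, and $b$ vanishes nowhere. Hence $\beta_1'$ contains no second-order variable. By Lemma 8,
$$\beta_1=c(x)u^r,\qquad r=k+l .$$

Define
$$J_0=\tfrac12kr\,bc\,u^{k+r-2}(u')^2+kbc'\,u^{k+r-1}u'.$$
The second-order terms of $J_0'$ agree with those in (13). Thus $J-J_0$ depends only on $x$ and $u$, and $(J-J_0)'$ has no term cubic in the first-order variables. Comparing the coefficients of $u^{k+r-3}(u')^3$ in $J_0'$ and in (13) gives
$$\tfrac12kr(k+r-2)\,bc=k(k-1)r\,bc .$$
Since $r\ne k$, we get $c=0$. Then (11) gives $(\sigma\beta_0^2)'=0$, and so $\sigma=0$. This holds for every $\zeta$.

**Step 5: the contradiction.** If $l<k$, then $\delta=\sigma=0$, contrary to the choice of $l$. So $l=k$ and $\delta=d=-\frac12\beta_0'''$.

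Fix $0\ne\zeta\in\mathcal C$. By (11) and Lemma 8,
$$\mu_1=-\tfrac12\big(\beta_0\beta_0''-\tfrac12(\beta_0')^2\big).$$
Equation (12) becomes
$$\beta_2'''=-\tfrac14\,\beta_0'''\big(\beta_0\beta_0''-\tfrac12(\beta_0')^2\big).$$
The right side has order at most three, so $\beta_2$ depends only on $x$ and $u$. Therefore no monomial of $\beta_2'''$ contains both a second-order and a third-order variable. On the right side, the monomials of this kind sum to
$$-\tfrac14k^2b^3u^{3k-2}\,u''u'''\ne0 .$$
This contradiction proves that $b\equiv0$. ∎

## 7. Proof of Theorem B

*Necessity.* Suppose the data agree, and take $\mathcal T$ from Proposition 7. Assume inductively that
$$\mathcal T=\Psi(x,u)+R_{k+1}+\cdots,$$
where $\Psi(x,z)=z+O(z^2)$ is a polynomial of degree at most $k$ in $z$. This holds for $k=1$.

The series $\widetilde{\mathcal E}_2=\mathcal E_2[\Psi(x,u)]/\Psi_z(x,u)$ equals $\Delta^2u$ plus a series of order at most three and degree at least two. Let $\Psi^{-1}$ be the formal inverse of $\Psi$ in $z$. Then
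$$\widetilde{\mathcal T}=\Psi^{-1}(x,\mathcal T)=u+R_{k+1}+\cdots$$
lies in $\mathcal B$ and satisfies $\widetilde{\mathcal E}_2[\widetilde{\mathcal T}]\in\mathcal I$. Proposition 9 gives $R_{k+1}=\phi_{k+1}(x)u^{k+1}$.

Thus $\mathcal T=\Phi(x,u)$, and $\Phi$ is a gauge by Proposition 7. The series $\mathcal E_2[\Phi(x,u)]-\Phi_z\mathcal E_1$ belongs to $\mathcal I$. It has order at most three, so it also belongs to $\mathcal B$. By (7) it vanishes, which is (3).

*Sufficiency.* Suppose (3) holds. Let $f$ be smooth and vanish outside $\Gamma$, and let $u_i^\varepsilon$ have Dirichlet data $\varepsilon f$.

The formal series $\Phi(x,u_1^\varepsilon)$ solves $\mathcal E_2=0$. On $\Gamma$ it has the same $3$-jet as $u_1^\varepsilon$. On $\partial\Omega\setminus\Gamma$ its Dirichlet data vanish. Uniqueness for the biharmonic Dirichlet problem, applied at each power of $\varepsilon$, gives
$$u_2^\varepsilon=\Phi(x,u_1^\varepsilon). \tag{14}$$
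Hence $\Lambda_{F_1}^\Gamma(\varepsilon f)$ and $\Lambda_{F_2}^\Gamma(\varepsilon f)$ have the same Taylor series. By holomorphy, the two maps agree for small data.

*Uniqueness and convergence.* Given $x_0\in\Omega\cup\Gamma$, use Lemma 6(a) to choose $v\in\mathcal H$ with $v(x_0)\ne0$. For $x$ near $x_0$, the holomorphic function $\varepsilon\mapsto u_1^\varepsilon(x)=\varepsilon v(x)+O(\varepsilon^2)$ has a holomorphic inverse on a disc of fixed radius. By (14), $\Phi(x,\cdot)$ is the Taylor series of this inverse followed by $\varepsilon\mapsto u_2^\varepsilon(x)$. This proves both assertions. ∎

**Remark (why Section 6 is needed).** For biharmonic $v$ and smooth $\beta$, Leibniz's rule gives
$$\Delta^2(\beta\Delta v-\nabla\beta\cdot\nabla v)=-4\,\nabla^3\beta:\nabla^3v+2\,\nabla\Delta\beta\cdot\nabla\Delta v-4\,\nabla^2\Delta\beta:\nabla^2v+\Delta^2\beta\,\Delta v-\nabla\Delta^2\beta\cdot\nabla v .$$
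For $0\ne\beta\in C_c^\infty(\Omega)$, this is a third-order operator in the kernel of the linearized boundary problem. Its symbol does not vanish identically on $\mathcal C$. It therefore does not come from conjugation by a function, which is the only gauge listed in the arXiv version of [SS, Theorem 2.3(1)]. We do not use that theorem.

There is a nonlinear counterpart. For $0\ne b\in C_c^\infty(\Omega)$, let
$$R=b\big(u\Delta u-\tfrac12\nabla u\cdot\nabla u\big)-u\,\nabla b\cdot\nabla u .$$
Its linearization is $\beta\Delta-\nabla\beta\cdot\nabla$ plus a multiplication operator, with $\beta=bu$. So the reduction $F$ of $\Delta^2R$ modulo $\Delta^2u=0$ has order three. The maps $\Lambda_F^\Gamma$ and $\Lambda_0^\Gamma$ agree to second order, although no gauge removes $F$ to that order. Steps 4 and 5 show that such differences are always detected by higher linearizations.

## References

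- **[ABK]** D. Agrawal, S. Bhattacharyya, P. Kumar, *Density results of biharmonic functions on symmetric tensor fields and their applications to inverse problems*, arXiv:2501.10961.
- **[BKSU]** S. Bhattacharyya, K. Krupchyk, S. K. Sahoo, G. Uhlmann, *Inverse problems for third-order nonlinear perturbations of biharmonic operators*, arXiv:2312.07985.
- **[DKSU]** D. Dos Santos Ferreira, C. Kenig, J. Sjöstrand, G. Uhlmann, *On the linearized local Calderón problem*, arXiv:0905.0530.
- **[E]** D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Springer, 1995.
- **[FLLZ]** S.-R. Fu, L. Li, H. Liu, Z. Zhang, *Single-point determination of a potential and a nonlinearity in a semilinear biharmonic equation*, arXiv:2611.12551.
- **[FO]** A. Feizmohammadi, L. Oksanen, *An inverse problem for a semi-linear elliptic equation in Riemannian geometries*, J. Differential Equations 269 (2020).
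- **[GGS]** F. Gazzola, H.-C. Grunau, G. Sweers, *Polyharmonic Boundary Value Problems*, Lecture Notes in Mathematics 1991, Springer, 2010.
- **[H]** L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.
- **[KKU]** Y. Kian, K. Krupchyk, G. Uhlmann, *Partial data inverse problems for quasilinear conductivity equations*, arXiv:2010.11409.
- **[KLU]** Y. Kurylev, M. Lassas, G. Uhlmann, *Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations*, Invent. Math. 212 (2018).
- **[KU]** K. Krupchyk, G. Uhlmann, *Partial data inverse problems for semilinear elliptic equations with gradient nonlinearities*, arXiv:1909.08122.
- **[LLLS]** M. Lassas, T. Liimatainen, Y.-H. Lin, M. Salo, *Inverse problems for elliptic equations with power type nonlinearities*, J. Math. Pures Appl. 145 (2021).
- **[NS]** J. Nurminen, S. K. Sahoo, *An inverse problem for a nonlinear biharmonic operator*, arXiv:2504.06624.
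- **[SS]** S. K. Sahoo, M. Salo, *The linearized Calderón problem for polyharmonic operators*, arXiv:2207.05803.
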